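\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist{itemsep = 0pt}
\setlist[enumerate, 1]{label=\upshape (\arabic*), ref=(\arabic*)}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{question}[tw]{Question}
\theoremstyle{remark}
\newtheorem{observation}[tw]{Observation}

\newcommand \set [1]{\{#1\}}
\newcommand \seq [1]{\langle #1 \rangle}
\newcommand \maps {\colon}
\newcommand \subs {\subseteq}
\newcommand \N {\mathbb{N}}
\newcommand \Z {\mathbb{Z}}
\newcommand \Q {\mathbb{Q}}
\newcommand \Fam {\mathcal{L}}
\newcommand \Aut {\operatorname{Aut}}
\newcommand \Hom {\operatorname{Hom}}

\title{Ample generics in groups with\\ a complete left-invariant metric}
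\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how small a non-trivial Polish group with ample generics can be. It is known that such a group is not locally compact and has no compatible bi-invariant metric. Each of these two properties implies that the group is CLI, i.e.\ that it has a compatible complete left-invariant metric.

Our main theorem is that a CLI group can have ample generics. We construct a simple Polish group with ample generics in which an open subgroup carries a compatible bi-invariant ultrametric. In particular, ample generics do not force a group to involve $S_\infty$. In our group, the discrete embeddings of any given finitely presented group form a single conjugacy class, which is open and dense.

In the opposite direction, we prove that in every non-trivial Polish group with ample generics the generic tuples generate free groups, and that every non-trivial word which is not a proper power has comeager image.
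\end{abstract}

\tableofcontents

\section{Introduction}

A Polish group $G$ has \emph{ample generics} if for every $k \geq 1$ the action of $G$ on $G^k$ by diagonal conjugation has a comeager orbit. The members of this orbit are called \emph{generic $k$-tuples}. The notion originates in the work of Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS}. Kechris and Rosendal~\cite{KR} showed that it implies the small index property and the continuity of all homomorphisms into separable groups.

The usual source of ample generics is a homogeneous structure whose finite partial automorphisms extend to automorphisms of finite structures (EPPA), which can then be amalgamated. Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki~\cite{BKKM} recently developed a strategy in which finite total automorphisms are replaced by \emph{determined} partial automorphisms, whose orbits may be infinite but can be completed in only one way. For two-sorted ultrametric spaces this yields a generic automorphism, while no generic pair exists. It is natural to ask which features of the familiar examples are really forced by ample generics.

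One common feature is size. The standard examples, such as $S_\infty$, the automorphism group of the random graph and the homeomorphism group of the Cantor set~\cite{Kw}, contain a closed copy of $S_\infty$. So do the examples without a basis of open subgroups found by Malicki~\cite{Mal}, and the connected group $L^0([0,1],S_\infty)$ of Ka\"ichouh and Le Ma\^itre~\cite{KLM}. On the other hand, two classes of small groups are excluded. A group with a compatible bi-invariant metric and a dense conjugacy class is trivial. A non-trivial locally compact Polish group may have a dense conjugacy class~\cite{AGW}, but Wesolek~\cite{Wes}, answering a question from~\cite{KR}, proved that it has no comeager one.

Both classes consist of \emph{CLI groups}, the Polish groups with a compatible complete left-invariant metric. Being CLI is one of the main dividing lines among Polish groups. The actions of CLI groups satisfy the topological Vaught conjecture~\cite{Becker}, and the automorphism group of a countably infinite structure is CLI exactly when the Scott sentence of the structure has no uncountable model~\cite{Gao}. We have not found in the literature a non-trivial CLI group with even one comeager conjugacy class. We show that ample generics do occur in this class, and already among groups that carry a bi-invariant metric on an open subgroup. What ample generics do force is algebraic: generic tuples are always free.

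The results are as follows.
\begin{itemize}
    \item There is an uncountable simple Polish group with ample generics that has an open subgroup with a compatible bi-invariant ultrametric (Corollary~\ref{cor:main}). It is CLI, and it involves neither $S_\infty$ nor $\Aut(\Q,\leq)$.

    \item This group has a generic representation of every finitely presented group, and the conjugacy class of that representation is open. Moreover, it can be chosen to contain any prescribed Polish group that is an increasing union of open pro-countable subgroups (Theorem~\ref{thm:main}).

    \item There is a Fra\"iss\'e limit with ample generics whose Scott sentence has no uncountable model, and there is a non-trivial connected CLI group with ample generics (Corollary~\ref{cor:variants}).

    \item In every Polish group with ample generics, a non-trivial word that is not a proper power sends generic tuples to generic elements, and so every element is a product of two values of the word. If the group is non-trivial, then generic tuples generate free groups, and no open subgroup satisfies a law (Theorem~\ref{thm:words} and Corollary~\ref{cor:words}).
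\end{itemize}

The group is built by alternating two operations on countable groups: passing to a group extension, and passing to an overgroup. They rest on two classical facts, the non-abelian form of Shapiro's lemma and the theorem of Higman, Neumann and Neumann. No EPPA is involved. The role of a determined partial automorphism is played by a tuple that is free in a discrete quotient of an open subgroup: this one piece of information determines the tuple up to conjugacy.

The last item is an analog of Borel's theorem that word maps on semisimple algebraic groups are dominant~\cite{Borel}. For the automorphism group of the random graph, Droste and Truss~\cite{DT} conjectured that every word which is not a proper power is surjective, and they proved special cases using generic automorphisms. We obtain a comeager image, not surjectivity. The proof combines a Baire category argument with Magnus's rewriting of words, which we organize as a tower of infinite cyclic covers following Howie~\cite{Howie}.

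We do not determine which CLI groups embed into CLI groups with ample generics, nor whether an amenable example exists (Questions~\ref{que:embed} and~\ref{que:amenable}).

\section{Preliminaries}

\subsection{Locally generic tuples}

A \emph{Polish $P$-space} is a Polish space with a continuous action of a Polish group $P$. The stabilizer of a point $x$ is denoted by $P_x$. We use the following standard facts.
\begin{itemize}
    \item Let $Px$ be a non-meager orbit in a Polish $P$-space. Then $Px$ is comeager in an invariant open set containing it. By Effros's theorem~\cite[Section~3.2]{GaoBook}, the map $P \to Px$, $p \mapsto px$, is open. Hence $Px$ is homeomorphic to $P/P_x$, and so it is Polish.

    \item Let $f\maps X \to Y$ be a continuous open map between Polish spaces, and let $A \subs X$ be meager. Then $A \cap f^{-1}(y)$ is meager in $f^{-1}(y)$ for comeager many $y \in Y$. This form of the Kuratowski--Ulam theorem is \cite[Theorem~A.1]{MT}.
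\end{itemize}

The next lemma is folklore.

\begin{lm} \label{lm:fibration}
    Let $f\maps X \to Y$ be a continuous open equivariant map between Polish $P$-spaces, let $x \in X$, and let $y = f(x)$. Then $Px$ is non-meager in $X$ if and only if $Py$ is non-meager in $Y$ and $P_y x$ is non-meager in $f^{-1}(y)$.
\end{lm}
\begin{proof}
    Preimages of meager sets under $f$ are meager, so if $Py$ is meager, then both conditions fail. Suppose that $Py$ is non-meager. If $A \subs X$ is meager and invariant, then $A$ is meager in the fiber over some point of $Py$, and by invariance it is meager in $f^{-1}(y)$.

    Note that $Px \cap f^{-1}(y) = P_y x$. If $Px$ is meager, we take $A = Px$ and conclude that $P_y x$ is meager in $f^{-1}(y)$. Otherwise, $Px$ is comeager in an invariant open set $O \ni x$. Taking $A = O \setminus Px$, we see that $P_y x$ is comeager in the non-empty open subset $O \cap f^{-1}(y)$ of the fiber.
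\end{proof}

Let $G$ be a Polish group and let $\Lambda$ be a finitely generated group. The set $\Hom(\Lambda, G)$, with the topology of pointwise convergence and the action by conjugation, is a Polish $G$-space. We call $\rho \in \Hom(\Lambda, G)$ \emph{generic} if its orbit is comeager, and \emph{locally generic} if its orbit is non-meager. If a generic homomorphism exists, the two notions coincide. For the free group $F_k$, any choice of a basis identifies $\Hom(F_k, G)$ with $G^k$, and we use the same terms for tuples. A \emph{discrete embedding} is an injective homomorphism with discrete image.

\subsection{Invariant metrics}

A Polish group is \emph{pro-countable} if it is isomorphic to a closed subgroup of a countable product of countable discrete groups. Equivalently, it has a basis of neighborhoods of the identity consisting of open normal subgroups, or, again equivalently, it has a compatible bi-invariant ultrametric; see~\cite{GX}. A pro-countable group is the inverse limit of its quotients by the members of any such basis.

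A Polish group $G$ \emph{involves} a Polish group $H$ if some closed subgroup of $G$ admits a continuous homomorphism onto $H$. Every group involved in a CLI group is CLI, while $S_\infty$ and $\Aut(\Q, \leq)$ are not CLI; see \cite{Becker} and \cite[Section~2.2]{GaoBook}.

\section{Zigzags of countable groups}

In this section we describe a way of assembling a Polish group from countable pieces. It mixes an inverse limit with a direct limit.

\begin{df}
    A \emph{zigzag} $(Q_r, E_r, \pi_r)_{r \in \N}$ consists of countable groups $Q_r$, subgroups $E_r \leq Q_{r+1}$, and surjective homomorphisms $\pi_r\maps E_r \to Q_r$:
    \[
        Q_0 \twoheadleftarrow E_0 \hookrightarrow Q_1 \twoheadleftarrow E_1 \hookrightarrow Q_2 \twoheadleftarrow E_2 \hookrightarrow \cdots
    \]
\end{df}

Given a zigzag, for every $r$ we consider the pro-countable group
\[
    G_r = \Bigl\{(g_m)_{m \geq r} \in \prod_{m \geq r} Q_m : g_{m+1} \in E_m \text{ and } \pi_m(g_{m+1}) = g_m \text{ for all } m \geq r\Bigr\}.
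\]
Dropping the first coordinate is an isomorphism of topological groups from $G_r$ onto the open subgroup $\set{g \in G_{r+1} : g_{r+1} \in E_r}$, and we treat it as an inclusion. The \emph{limit} of the zigzag is the group $G = \bigcup_r G_r$, topologized so that every $G_r$ is an open subgroup. Since $G_0$ has countable index in $G$, the group $G$ is Polish. We put
\[
    N_r = \set{g \in G_r : g_r = 1}.
\]
For a homomorphism $\rho$ with values in $G_r$, we write $\rho_r$ for its composition with the projection $G_r \to Q_r$.

\begin{observation} \label{obs:limit}
    The projection $G_r \to Q_r$ is onto, because all the maps $\pi_m$ are onto. Its kernel is $N_r$. We have $N_{r+1} \subs N_r \subs G_0$, and the subgroups $N_r$ form a basis of neighborhoods of the identity. Every element of $\ker \pi_r$ is of the form $g_{r+1}$ for some $g \in N_r$.

    The formula
    \[
        d(g, h) = \inf\bigl(\set{2} \cup \set{2^{-r} : g^{-1}h \in N_r}\bigr)
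    \]
    defines a compatible left-invariant ultrametric on $G$, which is bi-invariant on $G_0$. It is complete: a Cauchy sequence eventually lies in one left coset of $G_0$, and in a Cauchy sequence in $G_0$ every coordinate stabilizes. Hence $G$ is CLI.
\end{observation}

Note that $N_r$ is normal in $G_r$, but in general not in $G_{r+1}$. This is what leaves room for dense conjugacy classes.

\begin{lm} \label{lm:limits}
    A Polish group is isomorphic to the limit of a zigzag if and only if it is the union of an increasing sequence of open pro-countable subgroups.
\end{lm}
\begin{proof}
    One implication is clear. Let $K = \bigcup_r K_r$ be such a union. Choose a decreasing basis of neighborhoods of the identity $(M_r)$ such that $M_r$ is an open normal subgroup of $K_r$. Put $Q_r = K_r/M_r$ and $E_r = K_r/M_{r+1}$, and let $\pi_r$ be the quotient map. As $M_m \subs K_0$ for all $m$, induction on $m \geq r$ shows that $g_m \in K_r/M_m$ for every $g \in G_r$. Thus $G_r$ is the inverse limit of the groups $K_r/M_m$, which is $K_r$. These identifications agree with the inclusions.
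\end{proof}

Examples include all countable groups, all pro-countable groups, and all locally compact Polish groups that are increasing unions of open profinite subgroups.

\begin{lm} \label{lm:subzigzag}
    Let $(P_r, D_r, \sigma_r)$ and $(Q_r, E_r, \pi_r)$ be zigzags with limits $K$ and $G$. Suppose that for every $r$ we have $P_r \leq Q_r$ and $D_r = P_{r+1} \cap E_r$, and that $\pi_r$ extends $\sigma_r$. Then $K$ is isomorphic to a closed subgroup of $G$.
\end{lm}
\begin{proof}
    Let $K_r$ and $M_r$ be the subgroups of $K$ defined in the same way as $G_r$ and $N_r$. The coordinatewise inclusions $K_r \subs G_r$ make $K$ a subgroup of $G$. The equality $D_r = P_{r+1} \cap E_r$ gives $K_{r+1} \cap G_r = K_r$. Therefore $K \cap G_r = K_r$ and $K \cap N_r = M_r$ for every $r$. So $K$ carries the subspace topology, and being Polish, it is closed.
\end{proof}

\section{A CLI group with ample generics}

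We construct a zigzag whose surjections make conjugacy classes open, and whose inclusions make them dense.

Throughout the section, $\Fam$ is a countable family of finitely generated groups. Note that there are only countably many homomorphisms from members of $\Fam$ to a given countable group.

\subsection{Two extension steps}

The first lemma is a version of Shapiro's lemma for unrestricted wreath products, combined with the Kaloujnine--Krasner embedding. We give a direct proof.

\begin{lm} \label{lm:down}
    Let $p\maps A \to Q$ be a surjective homomorphism of countable groups. There are a countable group $E \geq A$ and a homomorphism $\pi\maps E \to Q$ extending $p$ with the following property. If $\Lambda \in \Fam$ and $\alpha, \beta\maps \Lambda \to E$ are homomorphisms such that $\pi \circ \alpha = \pi \circ \beta$ is injective, then $\alpha$ and $\beta$ are conjugate by an element of $\ker \pi$.
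\end{lm}
\begin{proof}
    Let $W$ be the group of all permutations $w$ of the set $A$ for which there is $\pi(w) \in Q$ with
    \[
        p(w(x)) = \pi(w)\, p(x) \qquad \text{for all } x \in A.
    \]
    Then $\pi\maps W \to Q$ is a homomorphism. Left translations make $A$ a subgroup of $W$, on which $\pi$ agrees with $p$.

    We show that $W$ has the conjugacy property. Let $\alpha, \beta\maps \Lambda \to W$ have the same injective projection $\gamma\maps \Lambda \to Q$. Let $T \subs Q$ contain exactly one element of each right coset $\gamma(\Lambda) q$, and put $Y = p^{-1}(T)$. Every element of $Q$ can be written uniquely as $\gamma(\lambda) q$ with $\lambda \in \Lambda$ and $q \in T$. Hence every element of $A$ can be written uniquely as $\alpha(\lambda)(y)$ with $\lambda \in \Lambda$ and $y \in Y$, and the same holds for $\beta$. So the formula
    \[
        t\bigl(\alpha(\lambda)(y)\bigr) = \beta(\lambda)(y)
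    \]
    defines a permutation $t$ of $A$. We have $p \circ t = p$, so $t \in \ker \pi$, and $t \alpha(\lambda) t^{-1} = \beta(\lambda)$ for all $\lambda$.

    It remains to pass to a countable subgroup. Put $A_0 = A$. Given a countable group $A_i \leq W$, let $A_{i+1}$ be generated by $A_i$ together with one conjugating element of $\ker \pi$ for each of the countably many relevant pairs $\alpha, \beta$ with values in $A_i$. Then $E = \bigcup_i A_i$ works, since a homomorphism from a finitely generated group to $E$ takes values in some $A_i$.
\end{proof}

The second lemma is classical.

\begin{lm} \label{lm:up}
    Every countable group $B$ is contained in a countable simple group in which any two injective homomorphisms $\Lambda \to B$, where $\Lambda \in \Fam$, are conjugate.
\end{lm}
\begin{proof}
    Form the HNN extension of $B$ with one stable letter for each such pair of homomorphisms. It is countable and contains $B$ \cite[Section~IV.2]{LS}. Then use the fact that every countable group embeds into a countable simple group \cite[Section~IV.3]{LS}.
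\end{proof}

\subsection{Generic representations}

\begin{tw} \label{thm:main}
    Let $K$ be a Polish group that is the union of an increasing sequence of open pro-countable subgroups, and let $\Fam$ be a countable family of finitely generated groups. There is an uncountable Polish group $G$ such that:
    \begin{enumerate}
        \item $G$ is the union of an increasing sequence of open pro-countable subgroups;
        \item $K$ is isomorphic to a closed subgroup of $G$;
        \item for every $\Lambda \in \Fam$, the discrete embeddings $\Lambda \to G$ form a single conjugacy class, which is open and dense in $\Hom(\Lambda, G)$;
        \item $G$ is simple as an abstract group.
    \end{enumerate}
\end{tw}

\begin{proof}
    We may assume that $\Z \in \Fam$. Let $S$ be the restricted direct product of the members of $\Fam$. By Lemma~\ref{lm:limits}, $K$ is the limit of a zigzag $(P_r, D_r, \sigma_r)$.

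    \smallskip\noindent\emph{The construction.}
    Put $Q_0 = P_0$. Given $Q_r \geq P_r$, consider the surjection
    \[
        (Q_r * D_r) \times S \to Q_r
    \]
    that is the identity on $Q_r$, equals $\sigma_r$ on $D_r$, and is trivial on $S$. Let $\pi_r\maps E_r \to Q_r$ be its extension given by Lemma~\ref{lm:down}. Both $E_r$ and $P_{r+1}$ contain $D_r$. Let $Q_{r+1}$ be obtained by applying Lemma~\ref{lm:up} to the amalgamated free product $E_r *_{D_r} P_{r+1}$. Then $E_r$ and $P_{r+1}$ are subgroups of $Q_{r+1}$ whose intersection is $D_r$.

    Let $G$ be the limit of the zigzag $(Q_r, E_r, \pi_r)$. Then (1) holds, and (2) follows from Lemma~\ref{lm:subzigzag}. Each $\ker \pi_r$ contains $S$, so no $N_r$ is trivial. Hence $G$ is non-discrete, and so uncountable.

    Fix $\Lambda \in \Fam$, and let $\Omega$ be the set of discrete embeddings $\Lambda \to G$. It is invariant under conjugation. Since $\Lambda$ is finitely generated, every $\rho \in \Hom(\Lambda, G)$ takes values in $G_r$ for all large $r$, and the sets
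    \[
        U_r(\rho) = \set{\rho' \in \Hom(\Lambda, G_r) : \rho'_r = \rho_r}
    \]
    form a basis of neighborhoods of $\rho$. We have $\rho \in \Omega$ if and only if $\rho^{-1}(N_r)$ is trivial for all large $r$, that is, if and only if $\rho_r$ is injective for all large $r$. In particular, $\Omega$ is open.

    \smallskip\noindent\emph{The set $\Omega$ is dense.}
    Let $\rho \in \Hom(\Lambda, G_r)$. The group $E_r$ contains $Q_r \times S$, and $\pi_r$ restricts to the first projection on it. So $\lambda \mapsto (\rho_r(\lambda), \lambda)$ is an injective homomorphism $\rho'_{r+1}\maps \Lambda \to E_r$ with $\pi_r \circ \rho'_{r+1} = \rho_r$. By construction, every $\pi_m$ has a homomorphic section $Q_m \to E_m \leq Q_{m+1}$. Composing successively with these sections, we obtain homomorphisms $\rho'_m$ for all $m > r+1$. Together they define an element $\rho' \in U_r(\rho) \cap \Omega$.

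    \smallskip\noindent\emph{The set $\Omega$ is a single conjugacy class.}
    Let $\rho, \rho' \in \Omega$, and take $r$ such that both $\rho_r$ and $\rho'_r$ are defined and injective. Put $s = r + 1$. Then $\rho_s$ and $\rho'_s$ are injective homomorphisms into $E_r$, so they are conjugate in $Q_s$ by the choice of $Q_s$. Since $G_s \to Q_s$ is onto, after conjugating $\rho$ we may assume that $\rho_s = \rho'_s$.

    We define conjugates $\rho^{(m)} \in \Hom(\Lambda, G_s)$ of $\rho$, for $m \geq s$, such that $\rho^{(m)}_m = \rho'_m$. Put $\rho^{(s)} = \rho$. Given $\rho^{(m)}$, the homomorphisms $\rho^{(m)}_{m+1}$ and $\rho'_{m+1}$ take values in $E_m$. They have the same projection $\rho'_m$ to $Q_m$, and this projection is injective. By the choice of $E_m$, they are conjugate by an element of $\ker \pi_m$. We lift this element to $t_m \in N_m$ and put $\rho^{(m+1)} = t_m \rho^{(m)} t_m^{-1}$.

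    The $j$-th coordinate of $t_m t_{m-1} \cdots t_s$ does not depend on $m \geq j$. So these products converge to some $u \in N_s$. For every $j \geq s$ we have $(u \rho u^{-1})_j = \rho^{(j)}_j = \rho'_j$, and hence $u \rho u^{-1} = \rho'$. This completes the proof of (3).

    \smallskip\noindent\emph{Simplicity.}
    Let $H$ be a non-trivial normal subgroup of $G$. For some $r \geq 1$, the image of $H \cap G_r$ in $Q_r$ is non-trivial. This image is normal in the simple group $Q_r$, so it is all of $Q_r$. As $Q_r$ contains a copy of $\Z$, there is $h \in H \cap G_r$ such that $h_r$ has infinite order. Then $n \mapsto h^n$ is a discrete embedding of $\Z$, and by (3) the conjugacy class of $h$ is open and dense. So $H$ is an open dense subgroup, which means that $H = G$.
\end{proof}

\subsection{Consequences}

\begin{wn} \label{cor:main}
    There is an uncountable simple Polish group $G$ with ample generics that has an open subgroup with a compatible bi-invariant ultrametric. The group $G$ is CLI, it involves neither $S_\infty$ nor $\Aut(\Q, \leq)$, and every finitely presented group has a generic homomorphism into $G$.
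\end{wn}
\begin{proof}
    Apply Theorem~\ref{thm:main} with $\Fam$ containing one copy of each finitely presented group. Since this includes every $F_k$, the group $G$ has ample generics. It is CLI by Observation~\ref{obs:limit}, so it involves only CLI groups.
\end{proof}

A tuple in this group is generic if and only if it freely generates a discrete free subgroup. By~\cite{KR}, the group $G$ has the small index property, and all its homomorphisms into separable groups are continuous.

\begin{wn} \label{cor:variants}
    \leavevmode
    \begin{enumerate}
        \item There is a countably infinite relational Fra\"iss\'e limit $M$ such that $\Aut(M)$ is non-trivial and has ample generics, while the Scott sentence of $M$ has no uncountable model.
        \item There is a non-trivial connected CLI group with ample generics.
    \end{enumerate}
\end{wn}
\begin{proof}
    Let $G$ be as in Corollary~\ref{cor:main}.

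    (1) Since $G$ has a basis of open subgroups, it is isomorphic to a closed subgroup of $S_\infty$. Let $M$ be the structure on $\N$ with one relation for each orbit of $G$ on finite tuples. Then $M$ is homogeneous and $\Aut(M) = G$. The claim about the Scott sentence follows from Gao's theorem~\cite{Gao}, quoted in the introduction.

    (2) Let $L^0([0,1], G)$ be the group of measurable maps $[0,1] \to G$ with the topology of convergence in measure. It is a connected Polish group, and by~\cite{KLM} it has ample generics whenever $G$ does. If $d$ is the bounded complete left-invariant metric from Observation~\ref{obs:limit}, then $\int_0^1 d(f(x), g(x))\,dx$ is a compatible complete left-invariant metric on $L^0([0,1], G)$.
\end{proof}

Theorem~\ref{thm:main} shows that, among limits of zigzags, having ample generics puts no restriction on closed subgroups. We do not know whether the same holds for all CLI groups, or even for locally compact ones.

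\begin{question} \label{que:embed}
    Is every CLI group isomorphic to a closed subgroup of a CLI group with ample generics?
\end{question}

\section{Generic tuples satisfy no relation}

In this section we show that a group with ample generics cannot be small in the algebraic sense. Here $G$ is an arbitrary Polish group.

\subsection{Shifting a locally generic tuple}

\begin{lm} \label{lm:shift}
    Let $a \in G^k$ and $g \in G$ be such that $(a, g)$ is locally generic, and put $a_i = g^i a g^{-i} \in G^k$. Then $(a_0, \ldots, a_m)$ is locally generic for every $m \geq 0$.
\end{lm}
\begin{proof}
    Let $Z_m$ be the centralizer of all the entries of $a_0, \ldots, a_m$, and let $Z_{-1} = G$. For $m \geq 0$ consider the closed set
    \[
        X_m = \set{h \in G : h a_i h^{-1} = a_{i+1} \text{ for } 0 \leq i < m} = g Z_{m-1}.
    \]
    The first description shows that $Z_m$ acts on $X_m$ by conjugation. We prove the following two statements by simultaneous induction on $m$.
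    \begin{itemize}
        \item[$(A_m)$] The tuple $(a_0, \ldots, a_m)$ is locally generic.
        \item[$(B_m)$] The $Z_m$-orbit of $g$ is non-meager in $X_m$.
    \end{itemize}
    Both $(A_0)$ and $(B_0)$ follow from Lemma~\ref{lm:fibration} applied to the projection $G^k \times G \to G^k$.

    Assume $(A_m)$ and $(B_m)$. The $Z_{m-1}$-orbit $O$ of $a_m$ is non-meager in $G^k$. For $m = 0$ this is $(A_0)$, and for $m > 0$ it follows from $(A_m)$ and Lemma~\ref{lm:fibration} applied to the projection forgetting $a_m$. Put $Y = g O g^{-1}$. Then $Y$ is Polish, and it is comeager in an open subset of $G^k$ containing it. Consider the map
    \[
        f\maps X_m \to Y, \qquad f(h) = h a_m h^{-1}.
    \]
    For $z \in Z_{m-1}$ we have $f(gz) = g (z a_m z^{-1}) g^{-1}$. So $f$ is a continuous surjection, and it is open by Effros's theorem. Since $Z_m$ centralizes $a_m$, we have $f(z h z^{-1}) = z f(h) z^{-1}$ for $z \in Z_m$. Hence $Y$ is $Z_m$-invariant and $f$ is $Z_m$-equivariant.

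    We have $f(g) = a_{m+1}$. The fiber of $f$ over this point is $X_{m+1}$, and its stabilizer in $Z_m$ is $Z_{m+1}$. Therefore $(B_m)$ and Lemma~\ref{lm:fibration} give two conclusions. The first is $(B_{m+1})$. The second is that the $Z_m$-orbit of $a_{m+1}$ is non-meager in $Y$, and hence in $G^k$. Combining the latter with $(A_m)$, and applying Lemma~\ref{lm:fibration} to the projection forgetting $a_{m+1}$, we obtain $(A_{m+1})$.
\end{proof}

Let $F$ be a finitely generated free group and let $\rho\maps F \to G$ be a homomorphism. We call a finitely generated subgroup $H \leq F$ \emph{good} if the restriction of $\rho$ to $H$ is locally generic. Conjugates of good subgroups are good. Free factors of good subgroups are good as well, by Lemma~\ref{lm:fibration}.

\begin{lm} \label{lm:kernel}
    Let $H \leq F$ be a good subgroup of rank at least two, and let $\chi\maps H \to \Z$ be a surjective homomorphism. Then every finitely generated free factor $L$ of $\ker \chi$ is good.
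\end{lm}
\begin{proof}
    Applying Nielsen transformations, we find a basis $x_1, \ldots, x_k, y$ of $H$ such that $\chi(y) = 1$ and $\chi(x_j) = 0$ for all $j$. The elements $y^i x_j y^{-i}$, for $i \in \Z$ and $1 \leq j \leq k$, form a basis of $\ker \chi$. Let $H_m$ be generated by those with $|i| \leq m$. By Lemma~\ref{lm:shift}, the subgroup $y^m H_m y^{-m}$ is good, and so is $H_m$. For large $m$ we have $L \leq H_m$, and then $L$ is a free factor of $H_m$ by the Kurosh subgroup theorem.
\end{proof}

\subsection{Word maps}

An element of $F$ is a \emph{proper power} if it equals $u^n$ for some $u \in F$ and $n \geq 2$.

\begin{tw} \label{thm:words}
    Let $G$ be a Polish group, let $F$ be a finitely generated free group, and let $\rho\maps F \to G$ be locally generic.
    \begin{enumerate}
        \item If $w \in F$ is non-trivial and is not a proper power, then $\rho(w)$ is locally generic.
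        \item If $G$ is non-discrete and locally generic pairs are dense in $G^2$, then $\rho$ is injective.
    \end{enumerate}
\end{tw}
\begin{proof}
    We first show that every $w \in F \setminus \set{1}$ lies in a good cyclic subgroup.

    View $F$ as the fundamental group of a bouquet of circles. Let $\ell$ be the length of $w$ and let $C$ be a based cycle with $\ell$ edges, so that $w$ is represented by a graph map from $C$ to the bouquet. We construct finite connected based graphs $\Theta_i$ and surjective graph maps $\gamma_i\maps C \to \Theta_i$, such that the fundamental group of $\Theta_i$ is identified with a good subgroup $H_i \leq F$ and $\gamma_i$ represents $w$. Let $\Theta_0$ be the image of $C$ in the bouquet. Its fundamental group is a free factor of $F$, so it is good.

    Suppose that $H_i$ has rank at least two. Then there is a surjective homomorphism $\chi\maps H_i \to \Z$ with $\chi(w) = 0$. The loop $\gamma_i$ lifts to a closed loop $\gamma_{i+1}$ in the covering graph of $\Theta_i$ corresponding to $\ker \chi$. Let $\Theta_{i+1}$ be the image of $\gamma_{i+1}$. It is a finite connected subgraph of the cover, so $H_{i+1}$ is a finitely generated free factor of $\ker \chi$. By Lemma~\ref{lm:kernel}, $H_{i+1}$ is good.

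    The projection $\Theta_{i+1} \to \Theta_i$ is onto, because $\gamma_i$ is onto. It is not an isomorphism, because $H_{i+1} \neq H_i$. So the total number of vertices and edges strictly increases with $i$. This number is at most $2\ell$, so the construction stops at a good cyclic subgroup $\seq{u}$ containing $w$. Thus $w = u^n$, where we may take $n \geq 1$, and $\rho(u)$ is locally generic.

    If $w$ is not a proper power, then $n = 1$. This proves (1).

    For (2), suppose that $\rho(w) = 1$. The closed set $\set{x \in G : x^n = 1}$ contains the non-meager conjugacy class of $\rho(u)$, so it contains a non-empty open set $V$. Choose a locally generic pair $(a, g)$ with $g \in V$ and $ag \in V$. Writing $a_i = g^i a g^{-i}$, we have
    \[
        a_0 a_1 \cdots a_{n-1} = (ag)^n g^{-n} = 1.
    \]
    By Lemma~\ref{lm:shift}, the tuple $(a_0, \ldots, a_{n-1})$ is locally generic. So the closed invariant set $\set{x \in G^n : x_0 x_1 \cdots x_{n-1} = 1}$ has non-empty interior. Fixing all coordinates but one, we find an isolated point of $G$, which is a contradiction.
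\end{proof}

\begin{wn} \label{cor:words}
    Let $G$ be a non-trivial Polish group with ample generics, and let $w \in F_k$ be non-trivial.
    \begin{enumerate}
        \item Every generic tuple freely generates a free group. No open subgroup of $G$ satisfies a non-trivial law.
        \item If $w$ is not a proper power, then the word map $w\maps G^k \to G$ sends the set of generic $k$-tuples onto the set of generic elements, and every element of $G$ is a product of two values of $w$.
        \item In any case, every element of $G$ is a product of four values of $w$.
    \end{enumerate}
\end{wn}
\begin{proof}
    A discrete group with a comeager conjugacy class is trivial, so $G$ is non-discrete. Now (1) follows from Theorem~\ref{thm:words}(2), since every open subgroup contains generic tuples of every length.

    Let $\mathcal{C} \subs G$ be the comeager conjugacy class. The first part of (2) follows from Theorem~\ref{thm:words}(1) and the equivariance of the word map. For the second part, the comeager sets $\mathcal{C}$ and $g\,\mathcal{C}^{-1}$ meet for every $g \in G$, so $G = \mathcal{C}\mathcal{C}$.

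    For (3), apply (2) to the word $w(x)w(y)$, where $x$ and $y$ are disjoint $k$-tuples of variables. This word is cyclically reduced of length two in the free product $F_k * F_k$, so it is not a proper power.
\end{proof}

In particular, the open pro-countable subgroup in Corollary~\ref{cor:main} cannot be taken to be solvable or of finite exponent. The countable groups in the zigzag are restricted as well.

\begin{prop} \label{prop:stages}
    Suppose that the limit $G$ of a zigzag $(Q_r, E_r, \pi_r)$ is non-trivial and has ample generics. Then for all large $s$ the group $Q_s$ is neither solvable nor locally finite.
\end{prop}
\begin{proof}
    Take $r$ such that $Q_r$ is non-trivial, and take a generic pair $(a, b)$ with $a \in N_r$ and $b \in G_r \setminus N_r$. By Corollary~\ref{cor:words}, the elements $a$, $b$ and $[a, b]$ are conjugate. By Lemma~\ref{lm:shift}, so are the pairs $(a, b)$ and $(a, bab^{-1})$. Let $s \geq r$ be so large that all the conjugating elements can be found in $G_s$.

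    The normal closure of $b_s \neq 1$ in $Q_s$ contains $a_s$, and it is generated by the conjugates of $[a_s, b_s]$. So it is a non-trivial perfect group, and $Q_s$ is not solvable.

    Suppose that $\seq{a_s, b_s}$ is finite. Its subgroup $\seq{a_s, b_s a_s b_s^{-1}}$ is conjugate to it, so the two groups are equal. Hence $b \in \seq{a, bab^{-1}} N_s \subs N_r$, which is a contradiction.
\end{proof}

The groups constructed in Corollary~\ref{cor:main} are not amenable, since they have open subgroups with discrete quotients containing $F_2$. Proposition~\ref{prop:stages} rules out the two most obvious ways of modifying the construction to obtain an amenable group.

\begin{question} \label{que:amenable}
    Is there a non-trivial amenable CLI group with ample generics?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGW} E.~Akin, E.~Glasner, B.~Weiss, \emph{Generically there is but one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. 360 (2008).

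\bibitem{BKKM} A.~Barto\v{s}, W.~Kubi\'s, A.~Kwiatkowska, M.~Malicki, \emph{Generic dc-automorphisms of two-sorted ultrametric spaces}, arXiv:2606.11498.

\bibitem{Becker} H.~Becker, \emph{Polish group actions: dichotomies and generalized elementary embeddings}, J. Amer. Math. Soc. 11 (1998).

\bibitem{Borel} A.~Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. 29 (1983).

\bibitem{DT} M.~Droste, J.~K. Truss, \emph{On representing words in the automorphism group of the random graph}, J. Group Theory 9 (2006).

\bibitem{Gao} S.~Gao, \emph{On automorphism groups of countable structures}, J. Symbolic Logic 63 (1998).

\bibitem{GaoBook} S.~Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{GX} S.~Gao, M.~Xuan, \emph{On non-Archimedean Polish groups with invariant metrics}, Topology Appl. 161 (2014).

\bibitem{HHLS} W.~Hodges, I.~Hodkinson, D.~Lascar, S.~Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. 48 (1993).

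\bibitem{Howie} J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. 324 (1981).

\bibitem{KLM} A.~Ka\"ichouh, F.~Le Ma\^itre, \emph{Connected Polish groups with ample generics}, Bull. London Math. Soc. 47 (2015).

\bibitem{KR} A.~S. Kechris, C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007).

\bibitem{Kw} A.~Kwiatkowska, \emph{The group of homeomorphisms of the Cantor set has ample generics}, Bull. London Math. Soc. 44 (2012).

\bibitem{LS} R.~C. Lyndon, P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mal} M.~Malicki, \emph{An example of a non non-archimedean Polish group with ample generics}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{MT} J.~Melleray, T.~Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. 198 (2013).

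\bibitem{Wes} P.~Wesolek, \emph{Conjugacy class conditions in locally compact second countable groups}, Proc. Amer. Math. Soc. 144 (2016).

\end{thebibliography}

\end{document}
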